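# Face posets of equivariantly formal torus actions are Cohen–Macaulay, and GKM₄ graphs need not extend

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T=T^k$, $k\ge1$, act smoothly and effectively on a closed connected orientable manifold $X^{2n}$, with finite nonempty fixed set. The *complexity* is $n-k$. The action is *$j$-independent* if any $\le j$ tangent weights at each fixed point are linearly independent. If also $H^{\rm odd}(X;\mathbb Z)=0$, then $X$ is a *GKM$_j$ manifold*.

A *face* is a component $F$ of $X^H$, for a subtorus $H$, that contains a fixed point. Let $T_F$ be the largest subtorus fixing $F$ pointwise, and put $\operatorname{rk}F=\dim T/T_F$. The faces form a poset $S(X)$, and those of rank $\le r$ form $S(X)_r$. The homology of a poset means that of its order complex.

### Known results

The main theorem of Ayzenberg, Masuda and Solomadin [AMS, Theorem 1] concerns $j$-independent actions with $H^{\rm odd}(X)=0$. It states that

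- $S(X)_r$ is $\min(r-1,\,j+1)$-acyclic;
- $S(X)_{<F}$ is $\min(\operatorname{rk}F-2,\,j+1)$-acyclic.

The coefficients are $\mathbb Q$, or $\mathbb Z$ if all stabilizers are connected. The proof compares the poset with the orbit space, for which the bound $j+1$ is sharp [AC2]. The Cohen–Macaulay property was known in complexity zero [MP] and in complexity one in general position [AM]. Upper intervals of $S(X)$ are always geometric lattices [AC1].

The second theorem of [AMS] presents $H_T^*(X)$, for certain actions of complexity one, as a face ring modulo a linear form. Later work has centred on the following question [GS1, Problem 1].

**Masuda's problem.** Does the action on every GKM₄ manifold $X^{2n}$ extend to an effective $T^n$-action? Does its GKM graph at least extend to a torus graph, that is, a GKM graph of rank $n$?

Goertsches and Solomadin proved the graph extension and the face ring presentation for Hamiltonian actions and in complexity one [GS1, GS2]. Solomadin [So] proved them in complexity two, and in complexity three when the 2-skeleton of $X/T$ has finite fundamental group. These are the strongest results I know of.

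### New results

The first result removes from [AMS, Theorem 1] the independence hypothesis, the bound $j+1$ and the condition on stabilizers. It also determines the exact degree of acyclicity for every action.

**Theorem A.** *Let $\Bbbk$ be $\mathbb Z$ or any field, and suppose $H^{\rm odd}(X;\Bbbk)=0$.*

1. *For every face $F$, we have $\widetilde H_i(S(X)_{<F};\Bbbk)=0$ for $i\ne\operatorname{rk}F-1$.*
2. *For $0\le r<k$, we have $\widetilde H_i(S(X)_r;\Bbbk)=0$ for $i\ne r$, and $\widetilde H_r(S(X)_r;\Bbbk)$ has rank at least $\binom{k-1}{r}$.*
3. *$S(X)$ is Cohen–Macaulay over $\Bbbk$.*

The rank bound is attained by the standard action on $S^{2k}$.

The second result answers both parts of Masuda's problem negatively, even if 4-independence is replaced by $j$-independence for any fixed $j$.

**Theorem B.** *Let $k\ge4$ be even, and let either $c\ge2k-3$ or $k=c=4$. Put $n=k+c$. There is a simply connected GKM$_k$ manifold $X^{2n}$, with acting torus $T^k$, such that:*

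1. *its GKM graph has no extension of rank greater than $k$;*
2. *the faces of the graph are dual to a simplicial complex $L$, but the graded ring $H^*_T(X;\mathbb Q)$ is not a quotient of the face ring $\mathbb Q[L]$ by linear forms.*

The smallest example is a $T^4$-action in dimension 16. Complexity three remains open. The examples have disconnected stabilizers, which the problem as posed in [GS1] allows.

Section 2 proves Theorem A. Sections 3–6 prove Theorem B.

## 2. Proof of Theorem A

We avoid the orbit space and use equivariant K-theory modulo $p$. The use of depth in K-theory goes back to Atiyah [At], and working up to Frobenius follows Quillen [Qu].

**Proposition 2.1.** *Let $X$ be a connected finite $T$-CW complex with finite fixed set and $H^{\rm odd}(X;\mathbb F_p)=0$. Let $P$ be its face poset. Then $H^a(P_{\le F},P_{<F};\mathbb F_p)=0$ for every face $F$ and every $a\ne\operatorname{rk}F$.*

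For a subtorus $H$, the set $X^H$ is the fixed set of a large finite $p$-subgroup of $H$. Smith's inequality gives
$$\dim H^*(X^H;\mathbb F_p)\le\dim H^*(X;\mathbb F_p)=\chi(X)=\chi(X^H).$$
So each component of $X^H$ has no odd cohomology. It has positive Euler characteristic, and hence contains a fixed point.

Thus each face $F$, with its $T/T_F$-action, satisfies the hypotheses, and its face poset is $P_{\le F}$. By induction on rank, we may assume that $T_X=1$ and that the assertion holds for all $F\ne X$.

Let $(R,\mathfrak m)$ be the localization of $R(T)\otimes\mathbb F_p$ at its augmentation ideal. It is a regular local ring of dimension $k$. Put
$$A=K^0_T(X)\otimes_{R(T)}R .$$

**Lemma 2.2.** *$A$ is a finite free $R$-module.*

*Proof.* Let $\chi_1,\dots,\chi_k$ be a basis of characters, and put $T_i=\bigcap_{l>i}\ker\chi_l$. Let $K_i^*$ be $K^*_{T_i}(X)$ localized at $\mathfrak n=(p,\chi_1-1,\dots,\chi_k-1)\subset R(T)$. These modules are finitely generated. By the Atiyah–Hirzebruch spectral sequence, $K^1_0=0$ and $K^0_0$ is free over $\mathbb Z_{(p)}$.

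Consider the Gysin sequence
$$\cdots\to K_i^*\xrightarrow{1-\chi_i}K_i^*\to K_{i-1}^*\to K_i^{*+1}\to\cdots .$$
If $K^1_{i-1}=0$, then $1-\chi_i$ is injective on $K_i^0$ and surjective on $K^1_i$. Nakayama's lemma gives $K_i^1=0$, so $K^0_{i-1}=K^0_i/(1-\chi_i)$.

Hence $1-\chi_k,\dots,1-\chi_1,p$ is a regular sequence on $K^0_k$. By Auslander–Buchsbaum, $K_k^0$ is free over $R(T)_{\mathfrak n}$. Finally, $A=K_k^0/p$. ∎

Define $R_F$ from $T_F$ as $R$ was defined from $T$. Taking the fibre of a bundle at a point of $F$ gives a surjection $\rho_F:A\to R_F$, independent of the point. Its kernel $\mathfrak p_F$ is prime, and $F\le F'$ implies $\mathfrak p_F\subset\mathfrak p_{F'}$.

**Lemma 2.3.** *For each prime $\mathfrak q\subset A$, the set $\{F:\mathfrak p_F\subset\mathfrak q\}$ has a greatest element.*

*Proof.* Let $\mathfrak r$ be a prime of $R$. The characters $\chi$ with $\chi-1\in\mathfrak r$ form a subgroup. It is saturated, because $\chi^p-1=(\chi-1)^p$ and $1+\chi+\dots+\chi^{\ell-1}$ is a unit for primes $\ell\ne p$. So it is the annihilator of a subtorus $H$.

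If a closed subgroup does not contain $H$, its representation ring is killed by some $\chi-1\notin\mathfrak r$. Induction over cells gives Segal's localization isomorphism [Se]:
$$A_{\mathfrak r}\cong K_T^0(X^H)\otimes_{R(T)}R_{\mathfrak r}.\tag{1}$$
For $\mathfrak r=0$, this and Lemma 2.2 give $\bigcap_{v\in X^T}\mathfrak p_v=0$. So $\mathfrak q\supset\mathfrak p_v$ for some fixed point $v$.

Now take $\mathfrak r=\mathfrak q\cap R$, so that $\mathfrak q=\rho_v^{-1}(\mathfrak r)$. Let $F'$ be the component of $X^H$ through $v$. Since $H\subset T_{F'}$, the kernel of $R\to R_{F'}$ lies in $\mathfrak r$. Hence $\mathfrak p_{F'}\subset\mathfrak q$.

Suppose $\mathfrak p_F\subset\mathfrak q$. Intersecting with $R$ gives $H\subset T_F$, so $F\subset X^H$. Let $w\in F$ be a fixed point, and let $e\in A_{\mathfrak r}$ be the idempotent of the component $F'$ in (1). If $w\notin F'$, then $e\in\mathfrak p_wA_{\mathfrak r}$ and $1-e\in\mathfrak p_vA_{\mathfrak r}$. Both then lie in the proper ideal $\mathfrak qA_{\mathfrak r}$, which is impossible. So $F\le F'$. ∎

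For an $\mathbb F_p$-algebra $D$, let $D_\infty$ be its direct limit under Frobenius. For an upward closed set $J\subset P$, put
$$\mathfrak a_J=\bigcap_{F\in J}\mathfrak p_F,\qquad \mathcal O(J)=(A/\mathfrak a_J)_\infty,\qquad C^a(J)=\bigoplus_{F_0<\dots<F_a\text{ in }J}(R_{F_a})_\infty .$$
With the usual alternating differential, $C^*(J)$ is a complex of $R$-modules. It computes the derived limits of the functor $F\mapsto(R_F)_\infty$ on $J$.

**Lemma 2.4.** *The map $\mathcal O(J)\to C^*(J)$ is a quasi-isomorphism.*

*Proof.* This is clear if $J$ is empty or has a least element. Otherwise write $J=J_1\cup J_2$ with smaller upward closed sets.

Lemma 2.3 gives $\sqrt{\mathfrak a_{J_1}+\mathfrak a_{J_2}}=\mathfrak a_{J_1\cap J_2}$. The direct limit under Frobenius is exact and kills nilpotents. Therefore
$$0\to\mathcal O(J)\to\mathcal O(J_1)\oplus\mathcal O(J_2)\to\mathcal O(J_1\cap J_2)\to0$$
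is exact. The corresponding sequence for $C^*$ is also exact, since every chain in $J$ lies in $J_1$ or $J_2$. Induction on $|J|$ and the five lemma finish the proof. ∎

*Proof of Proposition 2.1.* Local cohomology commutes with direct limits and depends only on the radical of the ideal. So Lemma 2.2 and the regularity of $R_F$ give
$$H^a_{\mathfrak m}(A_\infty)=0\quad(a\ne k),\qquad H^a_{\mathfrak m}((R_F)_\infty)=0\quad(a\ne k-\operatorname{rk}F).$$
Put $C=C^*(P)$. By Lemma 2.4, its local hypercohomology $\mathbb H^a_{\mathfrak m}(C)$ vanishes for $a<k$.

Let $C_{\ge r}$ be the subcomplex supported on chains whose top element has rank at least $r$. Then
$$C_{\ge r}/C_{\ge r+1}=\bigoplus_{\operatorname{rk}F=r}C^*(P_{\le F},P_{<F};\mathbb F_p)\otimes(R_F)_\infty .$$
For $r<k$, the induction hypothesis shows that the local hypercohomology of this quotient lies in degree $r+(k-r)=k$. Hence $\mathbb H_{\mathfrak m}^a(C/C_{\ge k})=0$ for $a<k$. It follows that $\mathbb H_{\mathfrak m}^a(C_{\ge k})=0$ for $a<k$.

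But $C_{\ge k}=C^*(P,P_{<X};\mathbb F_p)$ is killed by $\mathfrak m$, so its local hypercohomology is its cohomology. There are no chains of dimension greater than $k$, and the proposition follows. ∎

*Proof of Theorem A.* It suffices to treat $\Bbbk=\mathbb F_p$. In characteristic zero the hypothesis holds modulo all large primes. Over $\mathbb Z$, Poincaré duality makes $H^*(X;\mathbb Z)$ torsion-free, so the hypothesis holds modulo every prime. Universal coefficients then apply.

Compact smooth $T$-manifolds, with or without boundary, are finite $T$-CW complexes. Put $P=S(X)$. Since $P_{\le F}$ is contractible, Proposition 2.1 gives (1). It also shows that $H_*(P_r,P_{r-1})$ lies in degree $r$. Hence $H_i(P,P_r)=0$ for $i\le r$. Since $P$ is contractible, the vanishing in (2) follows.

For a fixed point $v$, the poset $P_{\ge v}$ is the geometric lattice of flats of the weights at $v$ [AC1]. Open intervals in geometric lattices have reduced homology only in top degree [Fo]. Together with (1), this proves (3).

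For the rank bound, remove an open invariant ball around $v$. Since $X$ is orientable, the complement still has no odd cohomology. Its face poset is $P\setminus\{v\}$. The argument above gives $\widetilde H_{r-1}(P_r\setminus\{v\})=0$, so
$$\widetilde H_r(P_r)\to H_r(P_r,P_r\setminus\{v\})\cong\widetilde H_{r-1}((P_r)_{>v})$$
is onto. The complex $(P_r)_{>v}$ has dimension $r-1$. The flats spanned by subsets of $k$ independent weights give a subdivided copy of the $(r-1)$-skeleton of $\Delta^{k-1}$ inside it. So the target has dimension at least $\binom{k-1}r$. ∎

## 3. A homology sphere with twisted coefficients

The plan for Theorem B is to build a manifold that is locally a $T^n$-manifold, with monodromy fixing only a subtorus $T^k$. One surgery in the free part then removes its odd cohomology.

Fix $k,c,n$ as in Theorem B, and note that $c\ge k$. Put $d=k-1$, $V=\mathbb Z^c$ and $G=SL_c(\mathbb Z)$.

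**Proposition 3.1.** *There is a finite connected $d$-dimensional complex $B$, with a surjection $\pi=\pi_1B\to G$, such that:*

- **(B1)** *$B$ has the integral homology of $S^d$;*
- **(B2)** *$H^i(B;\Lambda^aV^*\otimes\mathbb F)=0$ for $i>a\ge1$ and every field $\mathbb F$;*
- **(B3)** *the flat bundle with fibre $V\otimes\mathbb R$ is trivial as a vector bundle.*

Put $b=k-2$, except that $b=1$ if $k=c=4$. Then $2b<c$ and $b\le c-3$. Let
$$\mathcal W=\{\Lambda^aV,\ \Lambda^aV^*:1\le a\le b\},\qquad \mathcal E=\mathbb Z\times\prod_{W\in\mathcal W}\operatorname{End}_{\mathbb Z}W .$$

**Lemma 3.2.** *The map $\mathbb ZG\to\mathcal E$ is onto, and $H_0(G;W)=H_1(G;W)=0$ for $W\in\mathcal W$.*

*Proof.* Let $e_{ij}$ be the elementary matrices, put $x_{ij}=e_{ij}-1$, and let $\epsilon_I$ be the standard basis of $\Lambda^*V$. Then $x_{ij}\epsilon_I=\pm\epsilon_{I-j+i}$ if $j\in I$ and $i\notin I$, and $x_{ij}\epsilon_I=0$ otherwise.

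For $0<|I|<c$, the element $\prod_{i\in I,\,j\notin I}x_{ij}x_{ji}$ is the coordinate projection of $\Lambda^*V$ onto $\mathbb Z\epsilon_I$. Multiplying by the $x_{ij}$ gives all matrix units of each $\Lambda^aV$ with $0<a<c$. Since $\Lambda^aV^*\cong\Lambda^{c-a}V$ and $2b<c$, the map is onto. This also gives $H_0=0$.

By universal coefficients and the inverse-transpose automorphism, it remains to show that $H^1(G;\Lambda^a\mathbb F_p^c)=0$ for $1\le a\le c-3$. Let $f$ be a cocycle and put $f_{ij}=f(e_{ij})$. For distinct indices, the Steinberg relations give
$$x_{lm}f_{ij}=x_{ij}f_{lm},\tag{2}$$
$$x_{ij}f_{jl}-x_{jl}f_{ij}=e_{jl}e_{ij}f_{il}.\tag{3}$$

Suppose $I\not\subset\{i,j\}$ and $\epsilon_I\notin\operatorname{im}x_{ij}$. Choose $m\in I\setminus\{i,j\}$ and $l\notin I\cup\{i,j\}$. The coefficient of $\epsilon_{I-m+l}$ in (2) shows that $\epsilon_I$ does not occur in $f_{ij}$. Thus
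$$f_{ij}=x_{ij}y_{ij}+s_{ij}z_{ij},$$
where $s_{ij}\in\mathbb F_p$, and $z_{ij}$ equals $\epsilon_j$, $\epsilon_i\wedge\epsilon_j$ or $0$ according as $a=1$, $a=2$ or $a\ge3$.

Let $a\ge2$. By (2), the coefficients of $\epsilon_J$ in $y_{ij}$ and $y_{lm}$ agree whenever $(i,j),(l,m)\in J^c\times J$ differ in both entries. This relation connects $J^c\times J$, since $|J|\ge2$ and $|J^c|\ge3$. So we may take all the $y_{ij}$ equal, and remove them by subtracting a coboundary. This settles $a\ge3$. For $a=2$, the coefficient of $\epsilon_i\wedge\epsilon_j$ in (3) then gives $s_{il}=0$.

For $a=1$, write $f_{ij}=t_{ij}\epsilon_i+s_{ij}\epsilon_j$. Equation (3) gives $s_{il}=0$ and $t_{il}=t_{jl}=:t_l$. So $f$ is the coboundary of $\sum t_l\epsilon_l$. ∎

**Lemma 3.3.** *There is an integral homology 3-sphere $\Sigma$, with a surjection $\pi_1\Sigma\to G$, such that $H_*(\Sigma;W)=0$ for all $W\in\mathcal W$.*

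*Proof.* From a finite presentation of $G$, build an oriented 4-manifold $Y$ by attaching $m$ two-handles to a 1-handlebody $Y_1$. Since $G$ is perfect, $H_1(Y;\mathbb Z)=0$. For $W\in\mathcal W$, the only homology of $Y$ is $H_2(Y;W)$. It is a direct summand of the chain group $W^m$, of rank $\chi(Y)\operatorname{rank}W$.

We adjust the intersection pairings $H_2(Y;W)\times H_2(Y;W^*)\to\mathbb Z$ as in Wall's realization argument [Wa, §5]. Push the $i$th attaching circle along an arc and through the $j$th, carrying the framing along. The case $i=j$ is allowed. The chain complex over $\mathbb ZG$ does not change.

The trace of this move consists of framed annuli in $\partial Y_1\times[0,1]$ with one double point. A cycle in the new manifold is represented by the old chain in $Y_1$, these annuli and the new cores. So the pairing changes by the restriction of
$$(u,w)\mapsto\pm\big(\langle gu_i,w_j\rangle+\langle u_j,gw_i\rangle\big),\qquad u\in W^m,\ w\in(W^*)^m.\tag{4}$$
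Any sign and any $g\in G$ can be obtained by the choice of move. By repeating moves, we may replace $\pm g$ by any element of $\mathbb ZG$.

For trivial coefficients, these moves and changes of framing add an arbitrary symmetric form. Use them to make the form on $H_2(Y;\mathbb Z)$ unimodular.

Next fix $W=\Lambda^aV$ with $a\le b$. By Lemma 3.2, an element of $\mathbb ZG$ can act arbitrarily on $W$, while acting as zero on $\mathbb Z$ and on the other members of $\mathcal W$, including $W^*$. So (4) lets us add any bilinear form to the pairing for $(W,W^*)$, without changing the pairings for the other dual pairs or for $\mathbb Z$. The two paired groups are direct summands of equal rank, so we can make this pairing perfect.

Do this for each $a$. Lefschetz duality then shows that $H_*(Y;W)\to H_*(Y,\partial Y;W)$ is an isomorphism for all $W\in\mathcal W$. Take $\Sigma=\partial Y$. Its fundamental group surjects onto $\pi_1Y=G$, because $Y$ has no handles of index above two. ∎

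*Proof of Proposition 3.1.* An oriented vector bundle over $\Sigma$ is trivial, since $H^2(\Sigma)=0$ and $\pi_2SO(c)=0$.

For $k=4$, take $B=\Sigma$. Lemma 3.3 gives (B2), except when $c=4$ and $(i,a)=(3,2)$. That group is $H_0(\Sigma;\Lambda^2V^*\otimes\mathbb F)$ by duality. It vanishes because $\Lambda^2V^*\cong\Lambda^2V$ is spanned by the images of the $x_{ij}$.

For $k\ge6$, pull back the path fibration of $S^3$ along a degree one map $\Sigma\to S^3$. This gives a fibration $\Omega S^3\to\Phi\to\Sigma$. We have $\pi_1\Phi=\pi_1\Sigma=:\pi$, and we may take $\Phi$ to be a CW complex with finite skeleta.

The Serre spectral sequence has $E^2=H_*(\Sigma;W)\otimes H_*(\Omega S^3)$, so $H_*(\Phi;W)=0$ for $W\in\mathcal W$. Comparison with the path fibration gives $\widetilde H_*(\Phi;\mathbb Z)=0$.

Let $Z$ be the $(d-1)$-skeleton of $\Phi$, and put $\chi=\chi(Z)$. The group $H_{d-1}(Z;\mathcal E)$ is torsion-free, and $d-1$ is even. Counting ranks and using Morita equivalence gives an isomorphism of $\mathcal E$-modules
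$$H_{d-1}(Z;\mathcal E)\cong\mathbb Z^{\chi-1}\oplus\bigoplus_{W\in\mathcal W}(\operatorname{End}W)^\chi .$$
So there is a surjection $\mathcal E^\chi\to H_{d-1}(Z;\mathcal E)$ whose kernel is one copy of the factor $\mathbb Z$.

The attaching maps of the $d$-cells of $\Phi$ generate $H_{d-1}(Z;\mathcal E)$ over $\mathcal E$, and hence over $\mathbb Z\pi$. Thus our $\chi$ generators are represented by maps $S^{d-1}\to Z$ that are null-homotopic in $\Phi$. Attach $d$-cells along them to obtain $B$.

Then (B1) holds, and $H_*(B;W)=0$ for $W\in\mathcal W$. Since $b=d-1$, this gives (B2). The map $Z\to\Phi\to\Sigma$ extends over $B$, which gives (B3). ∎

## 4. A generic twisted characteristic function

We may take $B$ to be a simplicial complex in $\mathbb R^n$, since $n>2d$. Let $Q$ be a smooth regular neighbourhood of $B$, with universal cover $\widetilde Q$. As $B$ has codimension at least three, $\partial\widetilde Q$ is connected.

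Put $N=V\oplus\mathbb Z^k$, with $\pi$ acting trivially on $\mathbb Z^k$. Let $\mathcal B$ be the simplicial complex of subsets of bases of $N$. Call such a subset *generic* if any $\le c$ of its elements have linearly independent images in $V_{\mathbb Q}$. The generic subsets form a $\pi$-invariant subcomplex $\mathcal G$.

**Proposition 4.1.** *There is a smooth triangulation $L$ of $\partial Q$ whose lift $\widetilde L$ admits a $\pi$-equivariant simplicial map $\lambda:\widetilde L\to\mathcal G$ that is injective on each simplex.*

Write $|\tau|$ for the number of vertices of a simplex $\tau$. The empty simplex is allowed. We use Maazen's theorem that $\operatorname{Lk}_{\mathcal B}\tau$ is $(n-|\tau|-2)$-connected for every $\tau$ ([Ma]; see also [CP, Theorem 4.2]).

The next lemma is a version of [GRW, Theorem 2.4].

**Lemma 4.2.** *Suppose that $\operatorname{Lk}_K\eta$ is $(m-|\eta|-1)$-connected for every simplex $\eta$ of $K$. Let $\Delta$ be a triangulated PL $m$-ball. Then every simplicial map $f:\partial\Delta\to K$ extends simplicially to a subdivision of $\Delta$ such that:*

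- *$\partial\Delta$ is an unsubdivided full subcomplex;*
- *no edge with an interior endpoint is collapsed.*

*Proof.* We use induction on $m$. Relative simplicial approximation gives an extension with the first property. Call a simplex not contained in $\partial\Delta$ *bad* if each of its vertices has the same image as another of its vertices.

Let $\sigma$ be a maximal bad simplex, with barycentre $\hat\sigma$. By maximality, $f$ maps the sphere $\operatorname{Lk}\sigma$ into $\operatorname{Lk}_Kf(\sigma)$. The cone $\hat\sigma*\operatorname{Lk}\sigma$ has dimension $m-|\sigma|+1<m$, and $|f(\sigma)|\le|\sigma|-1$. So induction gives a subdivision $\Delta'$ of this cone and an extension $\Delta'\to\operatorname{Lk}_Kf(\sigma)$.

Subdivide $\sigma*\operatorname{Lk}\sigma$ as $\partial\sigma*\Delta'$. Each new simplex contains an interior vertex of $\Delta'$, whose image differs from those of all its neighbours. So the boundary stays full and the number of bad simplices drops. Repeat until none remain. ∎

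**Lemma 4.3.** *For $\tau\in\mathcal G$, the link $\operatorname{Lk}_{\mathcal G}\tau$ is $(\min(k,n-|\tau|)-2)$-connected.*

*Proof.* Let $0\le m<\min(k,n-|\tau|)$, and take a simplicial map from a PL $(m-1)$-sphere to $\operatorname{Lk}_{\mathcal G}\tau$. By Maazen's theorem, it extends as in Lemma 4.2 to $f:\Delta\to\operatorname{Lk}_{\mathcal B}\tau$.

We change the values at the interior vertices one at a time. Let $x$ be such a vertex and put $v=f(x)$. For $\delta\in\operatorname{Lk}x$, let $U_\delta$ be the summand of $N$ spanned by $\tau\cup f(\delta)$. Then $v$ is primitive in every $N/U_\delta$. We replace it by a vector $v'$ such that:

- (i) $v'$ is primitive in every $N/U_\delta$;
- (ii) the image of $v'$ avoids every proper subspace of $V_{\mathbb Q}$ spanned by images of elements of $\tau$ and of values at neighbours of $x$.

If $|\tau|\ge c$, the image of $\tau$ spans $V_{\mathbb Q}$. So a suitable $v'\in v+\mathbb Z\tau$ exists.

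If $|\tau|<c$, then $\operatorname{rank}U_\delta\le(c-1)+(k-1)=n-2$. Choose $u\in N$ satisfying (ii), with $u$ and $v$ independent in every $N/U_\delta$. Let $h$ be the product of the finitely many primes modulo which they become dependent in some $N/U_\delta$. Then $v'=v+thu$ is nonzero modulo every prime in every $N/U_\delta$, so (i) holds. Condition (ii) holds for all but finitely many $t\in\mathbb Z$.

At the end, $f$ maps into $\operatorname{Lk}_{\mathcal G}\tau$. Indeed, by fullness the boundary vertices of a simplex give a generic set together with $\tau$. Adding its interior vertices, in the order in which they were treated, preserves genericity by (ii). ∎

*Proof of Proposition 4.1.* Let $\mathcal P_s$ be the poset of simplices of $\mathcal G$ with at least $s$ vertices. By Lemma 4.3, $\mathcal P_1$ is $(k-2)$-connected. For $s<c$, the poset $\mathcal P_s$ arises from $\mathcal P_{s+1}$ by coning off the links of the simplices with $s$ vertices. These links are $(k-2)$-connected. By van Kampen, excision and Hurewicz, $\mathcal P_c$ is $(k-2)$-connected.

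Since $\dim B=k-1$, obstruction theory gives an equivariant map $\partial\widetilde Q\to\widetilde B\to|\mathcal P_c|$. Choose an equivariant simplicial approximation on the lift of a fine smooth triangulation of $\partial Q$.

Each simplex $\delta$ then maps to a chain in $\mathcal P_c$. Let $\tau(\delta)$ be its least member, and let $K_\delta$ be the closed star of $\tau(\delta)$ in $\mathcal G$. If $\delta'\subset\delta$, then $K_{\delta'}\subset K_\delta$.

The link of $\eta$ in $K_\delta$ is a cone unless $\eta\supset\tau(\delta)$. In that case it is $\operatorname{Lk}_{\mathcal G}\eta$, which is $(n-|\eta|-2)$-connected because $|\eta|\ge c$. So Lemma 4.2 applies to $K_\delta$ for all $m\le n-1$.

Use that lemma to subdivide each $\delta$ and define $\lambda:\delta\to K_\delta$, by induction on dimension and one $\pi$-orbit at a time. No edge is collapsed. The resulting triangulation is a linear subdivision of a smooth one, so it is smooth. ∎

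## 5. The manifold

We use the following fact from Davis's reflection construction ([Da]; see also [DHHRS]). Given a smooth triangulation $L$ of $\partial Q$, one can introduce corners along $\partial Q$ so that $Q$ becomes a smooth manifold with corners whose proper faces are the dual cells $F_\sigma$ of $L$. Each $F_\sigma$ is a ball of dimension $n-|\sigma|$.

Let $T_N=N_{\mathbb R}/N=T_V\times T$, where $T=T^k$. For $\sigma\in\widetilde L$, let $T_\sigma$ be the subtorus spanned by $\lambda(\sigma)$. Define
$$M=\big((\widetilde Q\times T_N)/\!\sim\big)\big/\pi,\qquad \mu:M\to Q,$$
where $\sim$ divides by $T_\sigma$ over the interior of $F_\sigma$. This is a twisted Davis–Januszkiewicz construction, as in [Yo].

The space $M$ is a closed smooth $2n$-manifold. To obtain charts, fix defining functions $r_v$ for the facets of $Q$. Near the interior of $F_\sigma$, complete $\lambda(\sigma)$ to a basis, giving angle coordinates $\theta$ on $T_N$. Use the coordinates $\sqrt{r_v}\,e^{i\theta_v}$ for $v\in\sigma$, the remaining angles, and coordinates along the face.

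The torus $T$ commutes with $\pi$, so it acts smoothly on $M$. Over the interior of $F_\sigma$ the stabilizer is $T\cap T_\sigma$, of dimension $\max(0,|\sigma|-c)$ by genericity. So the fixed points are the vertices of $Q$.

For $|\sigma|=n$, let $(\beta_{\sigma,v})_{v\in\sigma}$ be the basis of $N^*$ dual to $\lambda(\sigma)$. The weights at the corresponding fixed point are
$$\alpha_{\sigma,v}=\beta_{\sigma,v}|_{\mathbb Z^k}.$$
A relation among $k$ of them would give a nonzero functional on $V_{\mathbb Q}$ that kills the images of the other $c$ vectors $\lambda(v)$. Genericity excludes this. Thus the action is $k$-independent, and its graph is the 1-skeleton of $Q$.

Let $s:Q\times T\to M$ be induced by the inclusion $T\subset T_N$. Fix a coefficient field $\mathbb F$. By (B1), $s^*$ has a Künneth component
$$\phi_i:H^i(M)\to\big(\widetilde H^*(Q)\otimes H^*(T)\big)^i=H^d(Q)\otimes H^{i-d}(T).$$

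**Lemma 5.1.** *The map $\phi_i$ is injective for odd $i<2c$ and surjective for even $i$.*

*Proof.* We use the Leray spectral sequence $E_2^{p,q}=H^p(Q;\mathcal R^q)$ of $\mu$; compare [Ay] for the untwisted case. The sheaf $\mathcal R^q$ is a subsheaf of the local system $\mathcal L^q=\Lambda^q(N^*\otimes\mathbb F)$. Its stalk on the interior of $F_\sigma$ is $\Lambda^q\sigma^\perp$, where $\sigma^\perp$ is the annihilator of $\lambda(\sigma)$.

The sheaf $\mathcal R^q$ is constant on each open cell of $\partial Q$, and zero on cells of dimension less than $q$. So $H^p(\partial Q;\mathcal R^q)=0$ for $p<q$. Also $H^p(Q,\partial Q;\mathcal R^q)\cong H_{n-p}(B;\mathcal L^q)=0$ for $p\le c$. Hence
$$E_2^{p,q}=0\quad\text{if }p<q\text{ and }p\le c.\tag{5}$$

Contraction with the vectors $\lambda(v)$ gives a complex of sheaves
$$0\to\mathcal R^q\to\mathcal L^q\to\bigoplus_{|\sigma|=1}(\Lambda^{q-1}\sigma^\perp)_{F_\sigma}\to\dots\to\bigoplus_{|\sigma|=q}(\Lambda^0\sigma^\perp)_{F_\sigma}\to0,$$
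where the summands are constant sheaves on closed faces of $Q$.

This complex is exact. At an interior point of $F_\eta$, complete $\lambda(\eta)$ to a basis. The stalk of the complex from $\mathcal L^q$ onward splits into pieces indexed by the $q$-subsets $I$ of this basis. The piece for $I$ is the augmented cochain complex of the simplex on $I\cap\lambda(\eta)$. It is exact unless this set is empty, and those remaining pieces span $\Lambda^q\eta^\perp$.

The faces $F_\sigma$ are contractible, so $H^p(Q;\mathcal L^q/\mathcal R^q)=0$ for $p\ge q$. Therefore the map
$$E_2^{p,q}\to H^p(Q;\mathcal L^q)=\bigoplus_{a\le q}H^p(B;\Lambda^aV^*\otimes\mathbb F)\otimes H^{q-a}(T)$$
is bijective for $p>q$ and onto for $p=q$. By (B1) and (B2), we obtain:

- for $p>q$, we have $E_2^{p,q}=0$ unless $p=d$;
- $s^*:E_2^{d,q}\to H^d(Q)\otimes H^q(T)$ is bijective for $q<d$ and onto for $q=d$.

For $q\le d$, all differentials leaving $E^{d,q}$ have zero target. The spectral sequence of $Q\times T\to Q$ degenerates. By naturality, $s^*$ is therefore bijective on $E_\infty^{d,q}$ for $q<d$ and onto for $q=d$.

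So $\phi_i$ is onto for $i\le2d$. For even $i>2d$ its target is zero, since $i-d>k$.

For odd $i<2c$, (5) and the first point leave only one possible term of total degree $i$, namely $E_\infty^{d,i-d}$ with $i-d<d$. Hence $\phi_i$ is injective. ∎

### The surgery

Over the interior of $Q$ we have $M=E\times T$, where $E$ is the flat $T_V$-bundle. Let $Q_0\subset\operatorname{int}Q$ be a smaller regular neighbourhood of $B$. By (B3), a disc bundle $U\subset E$ around the zero section over $Q_0$ is diffeomorphic to $Q_0\times D^c$.

Round the corners of $U$, and embed it in $S^{n+c}$ using $Q_0\subset\mathbb R^n$. Let $U'$ be the closure of the complement. By Alexander duality, $\widetilde H^*(U')$ lies in degree $n+c-1-d=2c$. Define
$$X=\big(M\setminus\operatorname{int}(U\times T)\big)\cup_{\partial U\times T}(U'\times T).$$
This is a closed smooth $T$-manifold. Only the free part has changed, so its fixed points, weights and graph are those of $M$.

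**Proposition 5.2.** *$X$ is simply connected and $H^{\rm odd}(X;\mathbb Z)=0$.*

*Proof.* The group $\pi_1M$ is a quotient of $\pi_1(E\times T)=N\rtimes\pi$. The subgroup $N$ dies in it, since the fibre collapses at a vertex.

The spine of $U$ has codimension at least three. So removing $U\times T$ does not change $\pi_1M$, and we have $\pi_1\partial U=\pi$ and $\pi_1U'=1$. Van Kampen's theorem gives
$$\pi_1X=\pi_1M*_{\pi\times\mathbb Z^k}\mathbb Z^k=1.$$

Collapsing each $U\times\{t\}$ in $M$, or each $U'\times\{t\}$ in $X$, gives the same space $\bar X$. The first description gives the exact sequence
$$0\to\operatorname{coker}\phi_{i-1}\to H^i(\bar X)\to\ker\phi_i\to0.$$
So $H^i(\bar X)=0$ for odd $i<2c$, by Lemma 5.1. The second description gives the exact sequence
$$H^i(\bar X)\to H^i(X)\to\big(\widetilde H^*(U')\otimes H^*(T)\big)^i.$$
Hence $H^i(X;\mathbb F)=0$ for odd $i<2c$. Since $n\le2c$, Poincaré duality gives vanishing in all odd degrees. This holds for every field, and therefore over $\mathbb Z$. ∎

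## 6. End of the proof of Theorem B

We have shown that $X$ is a simply connected GKM$_k$ manifold. It remains to prove the two assertions.

**(1) The graph does not extend.** The obstruction is the monodromy studied in [Ku, GS1].

Let $\sigma=\eta\cup\{u\}$ and $\sigma'=\eta\cup\{u'\}$ be adjacent top simplices of $\widetilde L$. Then
$$\beta_{\sigma',u'}=\pm\beta_{\sigma,u},\qquad\beta_{\sigma',v}=\beta_{\sigma,v}+m_v\beta_{\sigma,u}\quad(v\in\eta),\tag{6}$$
with $m_v\in\mathbb Z$. The weights $\alpha$ satisfy the same relations. These relations describe the connection, which is unique by 3-independence.

An extension of rank $l$ is a GKM labelling of the same graph whose labels span $\mathbb Q^l$, together with a linear map carrying the new labels to the old ones up to sign. Choose the sign of each new label $\tilde\alpha_{\sigma,v}$ so that it maps to $\alpha_{\sigma,v}$. Define
$$\psi_\sigma:N^*\to\mathbb Q^l,\qquad\beta_{\sigma,v}\mapsto\tilde\alpha_{\sigma,v}.$$

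The GKM congruences express $\tilde\alpha_{\sigma',v}$ as a combination of $\tilde\alpha_{\sigma,v}$ and $\tilde\alpha_{\sigma,u}$. Projecting to the old labels and using 2-independence shows that the coefficients are those of (6). So $\psi_\sigma=\psi_{\sigma'}$.

Since $\widetilde L$ is a connected manifold, all the $\psi_\sigma$ equal one map $\psi$. The labels come from $Q$, so $\psi$ is $\pi$-invariant. It therefore factors through the coinvariants of $N^*=V^*\oplus\mathbb Z^k$, which are $\mathbb Z^k$. Hence $l\le k$.

In particular, the action does not extend to an effective action of any larger torus.

**(2) There is no face ring presentation.** By the description of the connection, the faces of the graph are the 1-skeleta of the faces of $Q$. So its face ring is $\mathbb Q[L]$. Let $m$ be the number of vertices of $L$.

Given $a\in\mathbb Q^m$, lift it to the vertices of $\widetilde L$ and put
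$$\ell_\sigma=\sum_{v\in\sigma}a_v\beta_{\sigma,v}\in N^*_{\mathbb Q}.$$
By (6), $\ell_\sigma-\ell_{\sigma'}$ is a multiple of $\beta_{\sigma,u}$. So the restrictions $\ell_\sigma|_{\mathbb Z^k}$, which descend to the vertices of $Q$, satisfy the GKM congruences. By the GKM theorem they define a class in $H^2_T(X;\mathbb Q)$.

Suppose this class is zero. Since $\alpha_{\sigma,u}\ne0$, all the $\ell_\sigma$ coincide. Their common value is a $\pi$-invariant element of $V^*_{\mathbb Q}$, hence zero, and so $a=0$. Therefore $\dim H_T^2(X;\mathbb Q)\ge m$.

A quotient of $\mathbb Q[L]$ by a nonzero space of linear forms has dimension less than $m$ in degree two. The ring $\mathbb Q[L]$ itself has Krull dimension $n$, whereas $H^*_T(X;\mathbb Q)$ has Krull dimension $k$. So no such quotient is isomorphic to $H_T^*(X;\mathbb Q)$. ∎

## References

- [At] M. Atiyah, *Elliptic operators and compact groups*, Lecture Notes in Math. 401 (1974).
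- [Ay] A. Ayzenberg, *Locally standard torus actions and h′-numbers of simplicial posets*, J. Math. Soc. Japan 68 (2016).
- [AC1] A. Ayzenberg, V. Cherepanov, *Matroids in toric topology*, arXiv:2203.06282.
- [AC2] A. Ayzenberg, V. Cherepanov, *Torus actions of complexity one in non-general position*, Osaka J. Math. 58 (2021).
- [AM] A. Ayzenberg, M. Masuda, *Orbit spaces of equivariantly formal torus actions of complexity one*, arXiv:1912.11696.
- [AMS] A. Ayzenberg, M. Masuda, G. Solomadin, *How is a graph not like a manifold?*, arXiv:2203.10641.
- [CP] T. Church, A. Putman, *The codimension-one cohomology of $SL_n\mathbb Z$*, arXiv:1507.06306.
- [Da] M. Davis, *Groups generated by reflections and aspherical manifolds not covered by Euclidean space*, Ann. of Math. 117 (1983).
- [DHHRS] M. Davis, K. Hayden, J. Huang, D. Ruberman, N. Sunukjian, *Exotic aspherical 4-manifolds*, arXiv:2411.19400.
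- [Fo] J. Folkman, *The homology groups of a lattice*, J. Math. Mech. 15 (1966).
- [GRW] S. Galatius, O. Randal-Williams, *Homological stability for moduli spaces of high dimensional manifolds. I*, J. Amer. Math. Soc. 31 (2018).
- [GS1] O. Goertsches, G. Solomadin, *Extensions of realizable Hamiltonian and complexity one GKM₄ graphs*, arXiv:2509.00392.
- [GS2] O. Goertsches, G. Solomadin, *Equivariant cohomology epimorphisms and face ring quotients for Hamiltonian and complexity one GKM₄ manifolds*, arXiv:2604.13629.
- [Ku] S. Kuroki, *Upper bounds for the dimension of tori acting on GKM manifolds*, J. Math. Soc. Japan 71 (2019).
- [Ma] H. Maazen, *Homology stability for the general linear group*, thesis, Utrecht (1979).
- [MP] M. Masuda, T. Panov, *On the cohomology of torus manifolds*, Osaka J. Math. 43 (2006).
- [Qu] D. Quillen, *The spectrum of an equivariant cohomology ring I, II*, Ann. of Math. 94 (1971).
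- [Se] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968).
- [So] G. Solomadin, *Brieskorn spheres bound orbit spaces of torus manifolds*, arXiv:2608.30513.
- [Wa] C. T. C. Wall, *Surgery on compact manifolds*, Academic Press (1970).
- [Yo] T. Yoshida, *Local torus actions modeled on the standard representation*, Adv. Math. 227 (2011).
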